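\documentclass[5p,sort&compress]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\hp}{\hat{\boldsymbol{p}}}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal Soft Recursion for Nonrelativistic Effective Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive soft recursion relations for gapless particles with dispersion relation $\omega\propto|\bp|^\nu$ by deforming momenta along algebraic curves. In $d$ spatial dimensions, an $n$-point tree amplitude of scaling dimension $\Delta$ and soft degree $\sigma$ is constructible if $\Delta<\gamma\sigma$, with $\gamma$ given explicitly for all $n\geq5$. The maximal value $\gamma=n$ is reached for $n\geq d+3$, whereas existing recursions require $n\geq d+2+\nu$. At $n=d+2$, we find fractional values of $\gamma$. Explicit contact amplitudes show that $\gamma$ cannot be increased, except possibly when $n=d+2$ and $\nu\geq d$. As an illustration, we reconstruct six-point amplitudes of Galileons and magnons that lie outside the range of the earlier recursions.
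\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Soft recursion builds the tree amplitudes of an effective field theory (EFT) from their poles and their zeros at vanishing momentum. It was introduced by Cheung et al.~\cite{CheungRecursion} as an extension of the method of Britto, Cachazo, Feng and Witten~\cite{BCFW}, and has become a standard tool for classifying relativistic EFTs~\cite{Periodic,Elvang}. Mojahed and Brauner carried it over to theories without Lorentz invariance~\cite{MB1} and used it to constrain their landscape~\cite{MB2}.

The nonrelativistic recursion has a limitation that grows with the exponent $\nu$ in the dispersion relation $\omega\propto|\bp|^\nu$. In $d$ spatial dimensions, it can use the soft limits of all $n$ particles only if $n\geq d+2+\nu$. For a Schr\"odinger scalar in three dimensions, this already excludes the six-point amplitude. One would like to know whether the excluded amplitudes contain independent information, or whether the limitation lies in the method.

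In this letter we answer this question. Our main result is that for $d\geq2$ and $n\geq5$, an amplitude of scaling dimension $\Delta$ that vanishes to order $\sigma$ in each soft limit is given by a recursion relation whenever $\Delta<\gamma\sigma$, where
\begin{align}
\label{main}
\gamma=\begin{cases}
n, & n\geq d+3,\\
n-\frac{n}{2n-1}, & n=d+2,\ \nu=2,\\
n-\frac{2}{\nu+1}, & n=d+2,\ \nu\neq2,\ \nu<d,\\
n-1, & n\leq d+1.
\end{cases}
\end{align}
Each of these values is optimal: for suitable $\sigma$ there is a nonzero contact amplitude with $\Delta=\gamma\sigma$, which neither poles nor soft zeros can detect. In the one remaining case, $n=d+2$ with $\nu\geq d$, we only show that the optimal $\gamma$ lies between $n-1$ and $n-2/(\nu+1)$.

The rest of this section reviews the existing recursions and states our assumptions. Section~\ref{sec:deformation} constructs the momentum shifts. Section~\ref{sec:recursion} derives the recursion formula, its range of validity and its optimality. Examples follow in section~\ref{sec:example}, and \ref{app} proves that the shifts are free of degeneracies for generic kinematics.

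\subsection{Soft recursion along a line}
\label{subsec:line}

The all-line shift of Refs.~\cite{CheungRecursion,MB1} is $\hp_i=(1-a_iz)\bp_i$. Suppose that the amplitude $A_n$ vanishes to order $\sigma_i$ as $\bp_i\to0$. The shifted amplitude can then be divided by $\prod_i(1-a_iz)^{\sigma_i}$ without creating poles. The quotient decays at large $z$ if $\Delta<\sum_i\sigma_i$~\cite{Elvang,MB1}, and Cauchy's theorem expresses $A_n$ through lower-point amplitudes.

Momentum conservation leaves $n-d$ free coefficients $a_i$, two of which are trivial. Energy must be conserved at each order in $z$, which gives $\nu$ further conditions. This is the origin of the bound $n\geq d+2+\nu$.

At lower multiplicity one can give up some of the soft limits. The all-but-one-line shift was introduced for relativistic theories in Ref.~\cite{Periodic} and adapted to nonrelativistic ones with $\nu=1,2$ in Ref.~\cite{MB2}. It exists for $n\geq5$ and requires $\Delta<(n-1)\sigma$. Thus, constructibility in the range~\eqref{main} was known for $\nu=1$, for $n\geq d+2+\nu$, and for $\nu=2$ with $n\leq d+1$. To our knowledge, the other cases are new.

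\subsection{Nonrelativistic EFTs}
\label{subsec:EFTs}

We consider scalar modes of type $A_m$, with $\omega^2\propto\bp^{2m}$ and $\nu=m$, or of type $B_{2m}$, with $\omega\propto\bp^{2m}$ and $\nu=2m$~\cite{HoravaShift}. There may be several species with a common $\nu$. The nonrelativistic Coleman-Hohenberg-Mermin-Wagner (CHMW) theorem requires $m<d$ for type $A_m$~\cite{HoravaShift}. Equation~\eqref{main} therefore covers all allowed type $A_m$ theories and all type $B_2$ theories. It also covers every type $B_{2m}$ theory with conserved particle number in $d\leq3$, since $n$ is then even.

We treat all particles as incoming and write
\begin{align}
E_i=\kappa_ik_i^\nu,\qquad k_i^2=\bp_i^2,
\end{align}
where the constants $\kappa_i\neq0$ include the sign of the energy. For odd $\nu$, $k_i$ is kept as a variable and is rescaled together with $\bp_i$. For even $\nu$ it is not needed. We denote by $M_n$ the space of complex on-shell configurations with $\sum_i\bp_i=0$, and by $X_n\subset M_n$ the subset where also $\sum_iE_i=0$. A channel $I$ with total energy $E_I$ and momentum $\bP_I$ has the inverse propagator
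\begin{align}
D_I=\begin{cases}
E_I^2-\kappa^2\bP_I^{2m} & \text{for }A_m,\\
E_I-\kappa\bP_I^{2m} & \text{for }B_{2m}.
\end{cases}
\end{align}
Cubic vertices generally spoil soft zeros and we assume that they are absent, so that $3\leq|I|\leq n-3$. We use three standard properties of tree amplitudes.

\emph{Locality.} $A_n$ is a polynomial in $E_i,\bp_i$ divided by a product of the $D_I$. It is homogeneous of degree $\Delta$, with energies counting as $\nu$ powers of momentum. Terms of different degree can be treated separately.

\emph{Factorization.} Outside a subvariety $Z\subset X_n$ of codimension at least two, $X_n$ is smooth, the zeros of each $D_I$ are simple, and $A_n-A_L^{(I)}A_R^{(I)}/D_I$ is regular near them. A sum over exchanged species is understood.

\emph{Soft behavior.} The ratio $A_n/\|\bp_i\|^{\sigma_i}$ stays bounded as $\bp_i\to0$ within $X_n$, provided that no other momentum and no $D_I$ tends to zero. Here $\sigma_i\geq0$ are integers and $\|\cdot\|$ is the Hermitian norm.

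Since $A_n$ is rational, it suffices to reconstruct it for generic kinematics.

\section{Momentum deformation along algebraic curves}
\label{sec:deformation}

The residue theorem holds on any compact Riemann surface, so the shifted momenta need not lie on a line. By a shift we shall mean a projective curve $C$ that parametrizes configurations in $X_n$ and passes through the physical one. The $\hp_i$ are homogeneous polynomials of a common degree $\ell$ in the coordinates of $C$. Each $\hp_i$ contains a scalar \emph{soft factor} $s_i$ of degree $\ell_i$, equal to one at the physical point. We call the shift \emph{admissible} if
\begin{itemize}
\item[(i)] the zeros of each $\hat D_I$ on $C$ are simple and avoid $Z$;
\item[(ii)] at a zero of $s_i$, no other momentum and no $\hat D_I$ vanishes.
\end{itemize}
All four shifts below are admissible for generic kinematics, as proven in \ref{app}.

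\subsection{All-line shift for $n\geq d+3$}

We introduce two complex variables and set
\begin{align}
\label{shift1}
\hp_i=w_i\bp_i,\quad \hat E_i=w_i^\nu E_i,\quad w_i=1-a_iz-b_iy.
\end{align}
Momentum is conserved if $a$ and $b$ belong to the space of linear relations among the momenta,
\begin{align}
V\equiv\Bigl\{w\in\mathbb{C}^n:\ \sum_iw_i\bp_i=0\Bigr\}.
\end{align}
This has dimension $n-d\geq3$, so generic $a,b\in V$ and $(1,\dotsc,1)$ are linearly independent. We impose no other condition on $a$ and $b$. Energy conservation instead defines the plane curve $C$,
\begin{align}
\label{curve1}
\cE(z,y)\equiv\sum_{i=1}^nE_i(1-a_iz-b_iy)^\nu=0.
\end{align}
The physical point is the origin, $s_i=w_i$ and $\ell=\ell_i=1$. Raising $\nu$ now raises the degree of the curve, but requires no additional particles.

\subsection{All-but-one-line shift}

Let $n\leq d+2$, so that $d\geq3$. We apply Eq.~\eqref{shift1} to the first $n-1$ particles with generic, unconstrained $a_i,b_i$, and let the last particle recoil,
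\begin{align}
\label{shift2}
\hp_n=-\sum_{i<n}\hp_i,\qquad \hat E_n=-\sum_{i<n}\hat E_i.
\end{align}
The curve $\cE=0$ is now the mass shell of this particle,
\begin{align}
\label{curve2}
\cE(z,y)\equiv\begin{cases}
\hat E_n-\kappa_n(\hp_n^2)^{\nu/2}, & \nu\text{ even},\\
\hat E_n^2-\kappa_n^2(\hp_n^2)^{\nu}, & \nu\text{ odd}.
\end{cases}
\end{align}
We have $s_i=w_i$ and $\ell=\ell_i=1$ for $i<n$, while $s_n=1$ and $\ell_n=0$.

\subsection{Shifts for $n=d+2$}
\label{subsec:border}

For $n=d+2$, the space $V$ is spanned by $(1,\dotsc,1)$ and one more vector $a$. We fix $a$ up to $a_i\to\pm a_i+c$ by Cramer's rule,
\begin{align}
\label{cramer}
a_i-a_j=\pm\det(\bp_l)_{l\neq i,j},
\end{align}
and define
\begin{align}
\label{fdef}
f(x)\equiv\sum_{i=1}^nE_i(x-a_i)^\nu,\qquad c_k\equiv\sum_{i=1}^nE_ia_i^k.
\end{align}
Since $c_0=0$, the polynomial $f$ has degree $\nu-1$. The rescaled momenta $(x-a_i)\bp_i$ conserve energy only at its roots. Rescalings alone thus yield isolated points, and we must also move the directions of the momenta.

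For $\nu=2$ we have $f(x)=c_2-2c_1x$. Up to overall scale, there is exactly one other point of $X_n$ with the same directions,
\begin{align}
\label{iota}
\iota:\ \bp_i\mapsto R_i\bp_i,\qquad R_i\equiv f(a_i).
\end{align}
Hence $\iota$ is an involution up to scale. By Eq.~\eqref{cramer}, $R_i$ is a polynomial of degree $2d+2=2n-2$ in the momenta. Choose $\bq\in X_n$ with $\iota(\bq)=\bp$, and a generic solution $\bu$ of
\begin{align}
\sum_i\bu_i=0,\qquad\sum_i\kappa_i\bq_i\cdot\bu_i=\sum_i\kappa_i\bu_i^2=0.
\end{align}
The line $\bq+z\bu$ lies in $X_n$. Its image under $\iota$ is our shift,
\begin{align}
\label{shift3}
\hp_i=R_i(\bq+z\bu)\,(\bq_i+z\bu_i).
\end{align}
Here $s_i=R_i(\bq+z\bu)/R_i(\bq)$, $\ell=2n-1$ and $\ell_i=2n-2$. Each particle becomes soft $2n-2$ times along the curve.

For $3\leq\nu<d$, define the linear map $g_t$ by $g_t\bp_j=t_j\bp_j$, $j=1,\dotsc,d$. Let $E_i(t)$ be the on-shell energy at momentum $g_t\bp_i$, so that $E_j(t)=t_j^\nu E_j$ for $j\leq d$. We regard $t$ as a point of $\mathbb{P}^{d-1}$. For odd $\nu$, the magnitudes $k_{n-1}(t)$ and $k_n(t)$ are included as two further projective coordinates. The map $g_t$ preserves linear relations, so we keep the $a_i$ fixed and demand
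\begin{align}
\label{curve4}
f_t(x)\equiv\sum_iE_i(t)(x-a_i)^\nu=(\alpha-\beta x)f(x).
\end{align}
Divisibility of $f_t$ by $f$ amounts to $\nu-1$ conditions on $t$, and fixes $\alpha,\beta$ as linear combinations of the $E_i(t)$. Together with $d-1-\nu$ generic hyperplanes through $t=(1,\dotsc,1)$, these conditions define $C$. The shift is
\begin{align}
\label{shift4}
\hp_i=w_i\,g_t\bp_i,\qquad w_i=\alpha-\beta a_i.
\end{align}
It conserves momentum because $w\in V$, and energy because $\sum_iE_i(t)w_i^\nu=\beta^\nu f_t(\alpha/\beta)=0$. At $t=(1,\dotsc,1)$ we have $\alpha=1$ and $\beta=0$, which is the physical point. The soft factors are $s_j=t_jw_j$ for $j\leq d$, and $s_i=w_i$ for the last two particles. Thus $\ell=\ell_j=\nu+1$ for $j\leq d$, and $\ell_{n-1}=\ell_n=\nu$. The requirement $\nu<d$ coincides with the CHMW bound for type $A$ modes.

\section{Soft recursion}
\label{sec:recursion}

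Take any admissible shift. We keep the component of $C$ through the physical point and resolve its singularities, obtaining a compact Riemann surface. We fix the scale of the projective coordinates by setting a generic linear form to one, and refer to the zeros of this form as points at infinity. Define
\begin{align}
F_n\equiv\prod_{i=1}^ns_i^{\sigma_i}.
\end{align}
By (ii) and the soft behavior, the meromorphic function $\hat A_n/F_n$ is regular at the zeros of $F_n$. By (i), its finite poles are simple and their residues factorize. Suppose that it vanishes at all points at infinity.

Given two points on a compact Riemann surface, there is a differential with simple poles of residue $+1$ and $-1$ at these points and no other poles~\cite{GH}. Let $\Omega$ be such a differential for the physical point and one point at infinity. The residues of $\Omega\hat A_n/F_n$ sum to zero, so that
\begin{align}
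\label{recursion}
A_n=-\sum_I\sum_{\hat D_I=0}\Res\frac{\hat A_L^{(I)}\hat A_R^{(I)}}{F_n\hat D_I}\,\Omega.
\end{align}
Only on-shell amplitudes with fewer particles enter the right-hand side. For the shift~\eqref{shift3}, $\Omega=dz/z$.

For the plane curves~\eqref{curve1} and~\eqref{curve2}, the recursion can be written in closed form,
\begin{align}
\label{explicit}
A_n&=-\sum_I\sum_{\cE=\hat D_I=0}\frac{\cE(0,y)}{zy}\,\frac{\hat A_L^{(I)}\hat A_R^{(I)}}{F_nJ_I},\\
J_I&\equiv\partial_y\cE\,\partial_z\hat D_I-\partial_z\cE\,\partial_y\hat D_I.\nonumber
\end{align}
This is a version of the classical Euler-Jacobi residue formula~\cite{GH}, and we derive it directly. As shown in \ref{app}, $\cE$ has no repeated factor, and the curve is smooth at the origin and at the zeros of $F_n$ and $\hat D_I$. For generic $a,b$, we then have $\partial_y\cE\neq0$ at these points. Moreover, the line $z=0$ and the line at infinity each meet the curve in $r\equiv\deg\cE$ distinct points, where $F_n$ and $\hat D_I$ are nonzero. Consider the sum over the $r$ roots $y$ of $\cE(z,y)$,
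\begin{align}
\Phi(z)\equiv\sum_{y}\frac{Q(y)}{\partial_y\cE}\frac{\hat A_n}{F_n},\qquad Q(y)\equiv\frac{\cE(0,y)}{y}.
\end{align}
It is symmetric in the roots and hence rational in $z$. At $z=0$, the polynomial $Q$ vanishes on every root except $y=0$, where it equals $\partial_y\cE$. Therefore $\Phi(0)=A_n$. Colliding roots produce no pole, since their joint contribution is the integral of $Q\hat A_n/(2\pi\text{i}F_n\cE)$ over a fixed small circle in the $y$-plane. At large $z$, the ratio $Q/\partial_y\cE$ is bounded on each branch, so $\Phi\to0$. Finally, $d\hat D_I/dz=J_I/\partial_y\cE$ along the curve. Cauchy's theorem for $\Phi(z)/z$ now gives Eq.~\eqref{explicit}.

When the subamplitudes are polynomials, we can follow Refs.~\cite{CheungRecursion,MB1} and apply the residue theorem once more to each channel of Eq.~\eqref{recursion}. This gives $A_n=A_n^{\text{ch}}+A_n^{\text{ct}}$, where
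\begin{align}
\label{master}
A_n^{\text{ch}}=\sum_I\frac{A_L^{(I)}A_R^{(I)}}{D_I},\quad
A_n^{\text{ct}}=\sum_{F_n=0}\Res\frac{\hat A_n^{\text{ch}}}{F_n}\,\Omega.
\end{align}

\subsection{Validity criterion}

The ratio $\hat A_n/F_n$ is homogeneous of degree $\ell\Delta-\sum_i\ell_i\sigma_i$ in the projective coordinates. None of its denominators vanishes on the generic hyperplane section that we placed at infinity. The recursion is therefore valid if
\begin{align}
\label{criterion}
\ell\Delta<\sum_{i=1}^n\ell_i\sigma_i.
\end{align}
With $\Sigma\equiv\sum_i\sigma_i$, this reads
\begin{align}
\Delta<\begin{cases}
\Sigma & \text{for shift~\eqref{shift1}},\\
\Sigma-\sigma_n & \text{for shift~\eqref{shift2}},\\
\frac{2n-2}{2n-1}\Sigma & \text{for shift~\eqref{shift3}},\\
\Sigma-\frac{\sigma_{n-1}+\sigma_n}{\nu+1} & \text{for shift~\eqref{shift4}}.
\end{cases}
\end{align}
Setting $\sigma_i=\sigma$ yields Eq.~\eqref{main}. For $n=d+2$ and $\nu\geq d$, the shift~\eqref{shift2} still gives $\gamma=n-1$. An amplitude without poles that satisfies the criterion must vanish. Every nonzero contact amplitude with $n\geq5$ thus obeys $\Delta\geq\gamma\sigma$.

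\subsection{Optimality}
\label{subsec:optimal}

We now exhibit nonzero polynomials on $X_n$ with $\Delta=\gamma\sigma$, invariant under rotations and permutations. Each is the matrix element of a local operator. Adding it to $A_n$ changes neither the residues nor the required soft behavior, so no method based on these data can improve on $\gamma$.

For $n\geq d+3$ we take $\prod_i\bp_i^2$, with $\sigma=2$ and $\Delta=2n$. For $n\leq d+1$ we take the Galileon vertex, as in the relativistic case~\cite{Periodic}. This is the Gram determinant of any $n-1$ of the momenta, and has $\sigma=2$ and $\Delta=2n-2$. It is nonzero on $X_n$ because $n-1$ generic momenta can be rescaled to put the last particle on shell.

For $n=d+2$, the polynomials are built from $f$ in Eq.~\eqref{fdef}:
\begin{align}
\label{contacts}
\begin{array}{c|c|c|c}
\nu & \text{polynomial} & \sigma & \Delta\\ \hline
1 & c_1^2 & 2 & 2n-2\\
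2 & \prod_iR_i & 2n-1 & n(2n-2)\\
\geq3 & \Disc f & (\nu-2)(\nu+1) & d\sigma+2\nu(\nu-2)
\end{array}
\end{align}
The first is the spacetime Galileon vertex. All three are unchanged under $a_i\to\pm a_i+c$. By Eq.~\eqref{cramer}, they are therefore rotation- and permutation-invariant polynomials in energies and momenta.

To find their soft behavior, let $\bp_i=O(\epsilon)$. By Eq.~\eqref{cramer}, we can choose the additive constant so that $a_j=O(\epsilon)$ for all $j\neq i$. Although $a_i$ is not small, $E_i=O(\epsilon^\nu)$. Hence
\begin{align}
\label{cksoft}
c_k=O(\epsilon^k),\qquad k=1,\dotsc,\nu.
\end{align}
This settles $\nu=1$. For $\nu=2$, $R_j=c_2-2c_1a_j$ is $O(\epsilon^2)$ for $j\neq i$ and $O(\epsilon)$ for $j=i$, which gives $\sigma=2n-1$.

For $\nu\geq3$, the discriminant is given in terms of the $\nu-1$ roots $x_k$ of $f$ by
\begin{align}
\Disc f=(\nu c_1)^{2(\nu-2)}\prod_{k<l}(x_k-x_l)^2.
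\end{align}
It is a polynomial in the $c_k$, homogeneous of degree $2(\nu-2)$ in the energies. Its degree in the $a_i$ is
\begin{align}
2(\nu-2)+(\nu-1)(\nu-2)=(\nu-2)(\nu+1).
\end{align}
This is also the sum of the indices $k$ in each of its monomials, so Eq.~\eqref{cksoft} gives the stated $\sigma$. Each $a_i$ has dimension $d$, which gives the stated $\Delta$. Their ratio is $d+2\nu/(\nu+1)=n-2/(\nu+1)$. For instance, $\nu=3$ yields $3c_2^2-4c_1c_3$, with $\sigma=4$ and $\Delta=4n-2$.

It remains to check that these polynomials are nonzero on $X_n$. By property~(d) of \ref{app}, the energies fill an open subset of the hyperplane $\sum_iE_i=0$ while $V$ is held fixed. We may therefore test at any point of this hyperplane. Given $i$, choose $j$ with $a_j\neq a_i$, set $E_i=-E_j=1$, and set the other energies to zero. Then $f=(x-a_i)^\nu-(x-a_j)^\nu$ has degree $\nu-1$, simple roots, and $f(a_i)\neq0$. Thus $c_1$, each $R_i$ and $\Disc f$ are nonzero. So is $\prod_iR_i$, since $X_n$ is irreducible.

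This argument did not use $\nu<d$, so it also proves the upper bound stated below Eq.~\eqref{main}. All entries in Eq.~\eqref{contacts} have $\Delta<n\sigma$. For every $\nu$, the condition $\Delta<n\sigma$ is therefore sufficient for constructibility precisely when $n\geq d+3$.

\section{Example calculations}
\label{sec:example}

We work out two six-point amplitudes. The first needs the soft limits of all six particles. The second has a nonzero contact part and includes a quartic dispersion relation.

\subsection{$B_2$: Schr\"odinger-Galileon theory}

This theory of a complex scalar~\cite{MB2} has $\sigma=2$ and the seed amplitude $A_4=\lambda G(\bp_1,\bp_2,\bp_3)$, where $G$ is the Gram determinant. Its six-point amplitude has $\Delta=10$. The criterion for the all-but-one-line shift, $\Delta<10$, fails. The all-line shift of Ref.~\cite{MB1} requires $d\leq2$, where the seed vanishes identically.

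Equation~\eqref{main} gives $\gamma\sigma=12$ for $d=3$ and $\gamma\sigma=120/11$ for $d=4$. Our recursion applies in both cases, and Eq.~\eqref{master} yields
\begin{align}
\label{galileon}
A_6^{\text{ch}}=\lambda^2\sum_I\frac{G(\{\bp_i\}_{i\in I})\,G(\{\bp_i\}_{i\notin I})}{D_I}.
\end{align}
Each numerator is quadratic in every momentum, so its shifted version is divisible by $F_6$. Hence $A_6^{\text{ct}}=0$, and $A_6$ equals the sum of exchange diagrams~\eqref{galileon}. For $d\geq5$, the sextic Galileon vertex is a free parameter with the same $\Delta$ and $\sigma$. The seed thus determines $A_6$ if and only if $d\leq4$.

The same calculation applies to a quartic Galileon of any type $A_m$ or $B_{2m}$ in $d=3$, where $\Delta=12-2m<12$.

\subsection{$B_2$ and $B_4$: ferromagnets}

Consider a unit spin field $\boldsymbol{S}$ with the Hamiltonian
\begin{align}
H=\frac12\int\text{d}^d\boldsymbol{x}\;\boldsymbol{S}\cdot\omega(-\text{i}\boldsymbol\nabla)\boldsymbol{S},\qquad\omega(\bp)=\bp^{2m}.
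\end{align}
Its magnon amplitudes have $\Delta=2m$ and $\sigma=1$. For $m=1,2$, all amplitudes with $n\geq6$ are constructible in every $d\geq2$. For $m=2$, the recursion of Ref.~\cite{MB1} starts only at $n=d+6$. In $d=3$, our shift runs over a plane quartic.

Here we use physical momenta, with the first half of the particles incoming, and write $\omega_i\equiv\omega(\bp_i)$ and $\omega_{ij}\equiv\omega(\bp_i-\bp_j)$. The seed amplitude is
\begin{align}
\label{seed}
A_4=\omega_{13}+\omega_{23}-\omega_1-\omega_2.
\end{align}
Let $(i,j,l)$ be a permutation of $(1,2,3)$ and $(i',j',l')$ one of $(4,5,6)$. The nine channels of $A_6$ are $I=\{i,j,l'\}$, and we may represent their subamplitudes and propagators by
\begin{align}
A_L^{(I)}&=\omega_{il'}+\omega_{jl'}-\omega_i-\omega_j,\nonumber\\
A_R^{(I)}&=\omega_{li'}+\omega_{lj'}-\omega_{i'}-\omega_{j'},\\
D_I&=\omega_i+\omega_j-\omega_{l'}-\omega(\bp_i+\bp_j-\bp_{l'}).\nonumber
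\end{align}
By energy conservation, $\sum_IA_L^{(I)}$ and $\sum_IA_R^{(I)}$ both equal
\begin{align}
K\equiv2\sum_{i=1}^3\sum_{j=4}^6\omega_{ij}-6(\omega_1+\omega_2+\omega_3).
\end{align}
If $\bp_i$ or $\bp_j$ vanishes, then $A_L^{(I)}=-D_I$. If $\bp_l$ vanishes, then $A_R^{(I)}=0$. In either case the channel contributes $-A_R^{(I)}$ to $A_6^{\text{ch}}$. Likewise, it contributes $-A_L^{(I)}$ when an outgoing momentum vanishes. Thus $A_6^{\text{ch}}+K$ vanishes in all six soft limits, and
\begin{align}
A_6^{\text{ct}}=-\sum_{F_6=0}\Res\frac{\hat K}{F_6}\,\Omega=K,
\end{align}
where the last step is the residue theorem on $C$. We obtain
\begin{align}
\label{magnon}
A_6=\sum_I\frac{A_L^{(I)}A_R^{(I)}}{D_I}+K.
\end{align}

As a check, we use the Dyson-Maleev variables~\cite{Dyson,Maleev}, $S^+=\sqrt2\psi$, $S^-=\sqrt2\bar\psi(1-\bar\psi\psi/2)$ and $S^z=1-\bar\psi\psi$. The only vertex is then quartic, and is given off shell by Eq.~\eqref{seed}. In channel $I$, the first vertex equals $A_L^{(I)}$ and the second equals $A_R^{(I)}+D_I$. The nine Feynman diagrams sum to Eq.~\eqref{magnon}.

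\section{Outlook}
\label{sec:outlook}

We have shown that the multiplicity at which soft recursion reaches its full strength is $d+3$, whatever the exponent $\nu$. In three dimensions, a theory satisfying $\Delta<\sum_i\sigma_i$ for $n\geq6$ is therefore fixed by its four- and five-point amplitudes. The dispersion relation affects $\gamma$ only at $n=d+2$.

Two questions are left open. One is the optimal $\gamma$ for $n=d+2$ and $\nu\geq d$. The other is whether the contact amplitudes~\eqref{contacts} with $\nu\geq2$ extend to complete theories with the same soft behavior. Unlike the operators with polynomial shift symmetry of Ref.~\cite{HoravaShift}, they owe their soft zeros to the dispersion relation. It would also be interesting to combine our shifts with nonvanishing soft theorems, along the lines of Ref.~\cite{LuoWen}, for example those for phonons~\cite{Phonons}.

\appendix

\section{Admissibility of the shifts}
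\label{app}

We use two standard consequences of generic smoothness over $\mathbb{C}$; see section III.10 of Ref.~\cite{Hartshorne}. The first is parametric transversality. If a family of maps is a submersion jointly in its argument and its parameters, then a generic member pulls back a given subvariety to one of the same codimension (or to the empty set), and preserves smoothness and simple zeros. The second is Bertini's theorem. Away from base points, a curve cut out by generic members of linear systems avoids a given subset of codimension two and crosses a given reduced hypersurface transversally.

\subsection{The kinematic varieties}

Let $\bp_1,\bp_2$ vary with a fixed nonzero sum, in at least two dimensions. Then $E_1+E_2$ is not constant on any branch. Indeed, its gradient vanishes only if $\kappa_1k_1^{\nu-2}\bp_1=\kappa_2k_2^{\nu-2}\bp_2$, whereas the two momenta are generically not parallel. We call this the two-particle argument. We need the following four properties.

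(a) \emph{For $r\geq3$, $X_r$ has codimension one in $M_r$, and thus dimension $d(r-1)-1$.} This follows directly from the two-particle argument.

(b) \emph{For $2\leq|I|\leq r-2$, the set $X_r\cap\{D_I=0\}$ has codimension two in $M_r$.} At fixed $\bP_I\neq0$, the total energy on each side of the channel must take one of finitely many values. These are two nontrivial conditions on separate variables. The locus $\bP_I=0$ has codimension $d\geq2$.

(c) \emph{For $r\geq4$, the equations of $X_r$ have independent differentials at generic points. For $r\geq5$, $X_r$ is irreducible.} Where no momentum vanishes, the differentials of total energy and momentum are dependent only if all momenta are parallel or all $\bp_i^2=0$. In $X_r$, these two loci have codimension at least $(d-1)(r-2)-1$ and $r-2$, respectively. By (a), the loci $\bp_i=0$ have codimension $d$. For $r\geq5$, $X_r$ is thus a complete intersection that is smooth in codimension one, and hence normal (Proposition II.8.23 of Ref.~\cite{Hartshorne}). Being a cone, it is connected and therefore irreducible.

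For $n=d+2\geq5$, call a configuration nondegenerate if the momenta span $\mathbb{C}^d$, no two are linearly dependent, and no proper subset sums to zero.

(d) \emph{Degenerate configurations have codimension at least two in $X_n$. Near a nondegenerate point of $M_n$, the $\bp_i^2$ can be varied independently at fixed $V$.} The first two degeneracies have codimension $2$ and $d-1$ in $M_n$, and energy conservation adds one by the two-particle argument. The third has codimension $d\geq3$ in $M_n$.

For the second claim we act with $\text{GL}(d)$, which preserves $V$. It suffices to show that the tensors $\bp_i\otimes\bp_i$ are linearly independent. Suppose that $\sum_ie_i\bp_i\otimes\bp_i=0$ with $e\neq0$. Then the vector with entries $e_i\,\boldsymbol\xi\cdot\bp_i$ lies in $V$ for every $\boldsymbol\xi$. These vectors span a space whose dimension is the rank of the momenta with $e_i\neq0$, which is at least two. They therefore fill $V$. Since $(1,\dotsc,1)\in V$, all $e_i$ are nonzero. The rank is then $d\geq3$, contradicting $\dim V=2$.

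\subsection{The shifts~\eqref{shift1}, \eqref{shift2} and~\eqref{shift4}}

We start from generic input data on which energy conservation is not imposed. For each shift we specify these data and a space $\Pi$ of deformation variables.
\begin{itemize}
\item For Eq.~\eqref{shift1}, the input is $n$ arbitrary on-shell momenta, and $\Pi$ is the projective space of $w\in V$.
\item For Eq.~\eqref{shift2}, the input is $n-1$ arbitrary on-shell momenta, and $\Pi$ is the projective space of $(w_1,\dotsc,w_{n-1})$.
\item For Eq.~\eqref{shift4}, the input is $\bp_1,\dotsc,\bp_d$ and the $a_i$, with $\bp_{n-1},\bp_n$ solved from $\sum_i\bp_i=\sum_ia_i\bp_i=0$. The coordinates of $\Pi$ are $t$ and an independent ratio $\alpha:\beta$.
\end{itemize}
Let $Y\subset\Pi$ be the set where the shifted configuration lies in $X_n$. Divide $\Pi$ into strata according to which of the $w_i$ and $t_j$ vanish.

On each stratum of codimension at most two, the surviving shifted momenta depend submersively on the input. In the first two cases, they are just nonzero multiples of independent input momenta. In the third, the surviving $\hp_j=w_jt_j\bp_j$ with $j\leq d$ are again independent. If all $w_i\neq0$, the remaining freedom is in the second linear relation among the surviving momenta. Its coefficients are M\"obius images of the $a_i$, namely $a_i/w_i$ or $1/w_i$, and vary freely. If some surviving $g_t\bp_i$ has $w_i=0$, momentum conservation is the only relation left and $\text{GL}(d)$ acts transitively. Either way we obtain an open set of momentum-conserving configurations, in a subspace of dimension at least $d-2\geq2$.

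Parametric transversality now transfers (a)--(c) to $\Pi$. By (a), $Y$ is a hypersurface that contains no component of a stratum of codimension at most two. The points where two of the $w_i,t_j$ vanish thus have codimension at least two in $Y$. By (b) with $r=n-1$, so do the points where one of them and some $\hat D_I$ vanish. On the open stratum, the preimage of $Z$ has codimension at least two in $Y$, and the zeros of $\hat D_I$ are simple outside it.

For the two plane curves, (c) also shows that the equation of $Y$ has nonzero gradient at generic points of $Y$, of its soft loci and of its pole loci. For Eq.~\eqref{shift2}, these statements use the projection of $X_r$ that forgets particle $n$. This projection is finite, and is a local isomorphism onto its image where $\bp_n^2\neq0$. The two-particle argument at fixed $\bp_n$ shows that $\bp_n^2=0$ cuts down $X_n$, $X_{n-1}$ and each pole locus of $X_n$ by one dimension, so these points can be avoided.

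Bertini's theorem then shows that a generic plane section of $Y$ is admissible and has the properties used to derive Eq.~\eqref{explicit}.

For Eq.~\eqref{shift4}, we must first exclude the set $B$ of points $t$ where $f_t\equiv0$. On $B$, the vector of energies $E_i(t)$ lies in the kernel of the $(\nu+1)\times n$ Vandermonde matrix $(a_i^k)$. Treating $k_{n-1},k_n$ as independent of $t$, this defines a projective set of dimension $d-\nu$. It depends only on the $a_i$ and on the magnitudes of $\bp_1,\dotsc,\bp_d$. Every nonzero vector in the kernel has at least $\nu+2$ nonzero entries. At each point of the set, at least $\nu\geq3$ of the $t_j$ are therefore nonzero, say $t_1,t_2,t_3$.

Write $\bp_{n-1}=\sum_j\lambda_j\bp_j$ and $\bp_n=\sum_j\mu_j\bp_j$. The ratios $\lambda_j/\mu_j=-(a_j-a_n)/(a_j-a_{n-1})$ are nonzero and distinct. The two remaining on-shell conditions are
\begin{align}
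k_{n-1}^2=\Bigl(\sum_j\lambda_jt_j\bp_j\Bigr)^2,\quad k_n^2=\Bigl(\sum_j\mu_jt_j\bp_j\Bigr)^2.
\end{align}
They are linear in the input parameters $\bp_1\cdot\bp_2$ and $\bp_1\cdot\bp_3$, with determinant
\begin{align}
4\lambda_1\mu_1(\lambda_2\mu_3-\lambda_3\mu_2)\,t_1^2t_2t_3\neq0.
\end{align}
For generic input, it follows that $\dim B\leq d-\nu-2$, so $d-1-\nu$ generic hyperplanes have no common point on $B$.

Let $Y'$ be the section of $Y$ by these hyperplanes; it has dimension $\nu$. On $Y'$, the coefficients of $f_t$ are forms of positive degree without a common zero. The ratio $\alpha:\beta$ and the polynomial $f_t/(\alpha-\beta x)$ thus define a finite map $Y'\to\mathbb{P}^1\times\mathbb{P}^{\nu-1}$. The curves~\eqref{curve4} are the fibers over $\mathbb{P}^{\nu-1}$, and a generic fiber is admissible by Bertini's theorem.

Finally, we return to physical kinematics. In all three cases, the admissible curves cover a dense subset of $Y$. Submersions are open and $X_n$ is irreducible, so as the input varies, these curves cover a dense subset of $X_n$. A generic point of such a curve can be taken as the unshifted configuration by a linear change of the deformation variables. Hence generic physical kinematics has an admissible shift.\footnote{The shift~\eqref{shift1} reaches each soft limit with generic hard momenta and a generic soft direction. For this shift, cubic vertices may therefore be allowed, provided that factorization and the soft behavior hold at generic kinematics. The sum in Eq.~\eqref{explicit} then omits the zeros of $F_n$.}

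\subsection{The shift~\eqref{shift3}}

By (d), we may assume that $\bq$ is nondegenerate. The $a_i$ then take at least three distinct values, since otherwise a proper subset of the momenta would sum to zero. Thus $c_0=c_1=c_2=0$ are three independent conditions on the energies. By (d), the locus $f\equiv0$ has codimension two in $X_n$, and we discard it too. On the rest of $X_n$, the vector $R\in V$ is nonzero, and the directions of the $\bq_i$ determine $\bq$ up to scale and at most a twofold choice.

Suppose that exactly $h$ of the $R_i$ vanish. Nondegeneracy implies $n-h\geq3$, and the other $n-h$ directions are those of a point of $X_{n-h}$. By (a), such $\bq$ form a set of dimension at most
\begin{align}
\dim X_{n-h}+h(d-1)=\dim X_n-h.
\end{align}
The points with $h\geq2$ therefore have codimension at least two. By (b), so do the points with $h=1$ at which some $\hat D_I$ vanishes. On the set $h=0$, the map $\iota$ is its own inverse up to scale. It thus preserves the codimension of $Z$ and the simplicity of the zeros of $D_I$.

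Up to scale, $X_n$ is a quadric, and its isometry group acts transitively on its smooth points. By parametric transversality, a generic line in it avoids all these sets of codimension two and crosses the pole loci transversally. The shift~\eqref{shift3} is therefore admissible.

\end{document}
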